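\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ta}{\theta}
\newcommand{\DD}{\mathscr{D}^n}
\newcommand{\Tulap}{\mathrm{Tulap}}
\newcommand{\Binom}{\mathrm{Binom}}

\title{Differentially Private Uniformly Most Powerful\\ Binomial Tests via Purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

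\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Awan and Slavkovi\'c that the Truncated-Uniform-Laplace (Tulap) test is uniformly most powerful (UMP) for simple and one-sided binomial hypotheses under $(\ep,\de)$-Differential Privacy (DP). The proof rests on one observation. The mass $q$ that truncation removes from the Tulap distribution is exactly the probability with which an $(\ep,\de)$-DP test must be replaced by a fair coin to guarantee $(\ep,0)$-DP. After this replacement, any competing test can be compared directly with the \emph{untruncated} distribution, whose tails are geometric. The recurrence for the truncated distribution, on which the earlier proofs depend, is never needed. The same observation shows in a few lines that adding Tulap noise is private.
\end{abstract}

\section{Introduction}

Differential Privacy (DP), due to \citet{DMNS}, limits how much the distribution of a published result may depend on a single record. For a hypothesis test, it limits how quickly the probability of rejection can change with the data, and therefore how powerful the test can be. \citet{AS18} found the exact limit for binary data. For simple and one-sided hypotheses, a \emph{uniformly most powerful} (UMP) private test adds Tulap noise to the sample sum and compares the result with a threshold. In this paper we give a simpler proof of their theorem, for all $\ep>0$ and $\de\geq0$.

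\medskip
\noindent{\bfseries\large Related work}
\citet{AS18}, whose May 2018 numbering we follow, show that their test is, from its first nonzero value on, a solution of
\begin{equation}\label{Recurrence}
\phi_{x+1}=\min\{e^\ep\phi_x+\de,\ \ 1-e^{-\ep}(1-\phi_x-\de),\ \ 1\}.
\end{equation}
This is most of their proof. They evaluate the Tulap cdf along the integers (Lemma 5.1), verify \eqref{Recurrence} branch by branch when $\de=0$ (Lemma 5.2), and then locate and verify the branches again after truncation (Lemma 6.1). They deduce that their test crosses any other private test at most once, and finish with a Neyman--Pearson inequality (Lemma 5.3). The journal version \citep{AS20} takes the same route. \citet{AV23} extend the theorem to $f$-DP using canonical noise distributions, which they construct from the analogue of \eqref{Recurrence}. To recover the explicit theorem from theirs, one must still know that the truncated Tulap cdf solves the recurrence.

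Outside of testing, \citet{GRS} and \citet{SY} prove optimality of geometric noise for counts under pure DP, and \citet{DMS} obtain optimal binary mechanisms by propagating the privacy constraints along paths. It is folklore that a mechanism with finitely many outputs can be \emph{purified}, that is, changed from approximate to pure DP, by mixing it with a uniform output. See \citet[Lemma 3.2]{HC} and, for the constant used here, \citet[Theorem 2.2]{BGMZ}.

\medskip
\noindent{\bfseries\large Our contributions}
We remove the recurrence \eqref{Recurrence} from the proof. The purification probability for two outputs (Lemma \ref{Purify}) coincides with the Tulap truncation parameter, and this lets us do every calculation with untruncated noise. In Theorem \ref{Private} we use it to show that Tulap noise is private. In Lemma \ref{Compare} we use it to compare the Tulap test with an arbitrary competitor. There truncation costs one sentence: moving a number to the nearest point of an interval cannot carry it past another point of that interval. A single identity then gives both the level and the optimality in Theorem \ref{UMP}, which contains Theorems 5.4 and 6.2 and Corollary 6.3 of \citet{AS18}.

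The plan of showing that two tests cross once belongs to Awan and Slavkovi\'c. Passing from one crossing to an ordering of powers is classical \citep{KR}, and we do it by the division used in Laguerre's proof of Descartes' rule of signs. What we believe to be new is the use of purification in place of the analysis of the truncated distribution. All proofs are given in full, and none depends on a cited result.

\section{Background and notation}

Throughout, $n\geq1$, $\ep>0$ and $\de\geq0$ are fixed, and
\[
b=e^{-\ep},\qquad q=\frac{2\de b}{1-b+2\de b}\in[0,1),\qquad I=\left[\tfrac q2,\,1-\tfrac q2\right].
\]
Two databases in $\mathscr X^n$ are \emph{neighbors} if they differ in exactly one entry. We write $[t]$ for the integer nearest to $t$, with ties going to the even integer.

\begin{defn}[Differential Privacy]
A family of distributions $\{P_v\mid v\in\mathscr X^n\}$ is \emph{$(\ep,\de)$-DP} if $P_v(B)\leq e^\ep P_{v'}(B)+\de$ for every event $B$ and all neighbors $v,v'$.
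\end{defn}

\begin{defn}[UMP test]
A \emph{test} $\phi$ assigns to each value of the data a probability of rejection, and its \emph{power} is $\beta_\phi(\ta)=\EE_\ta\phi$. It has \emph{level} $\al$ for $H_0:\ta\in\Theta_0$ if $\beta_\phi\leq\al$ on $\Theta_0$. A level-$\al$ test $\phi^*$ in a class $\Phi$ is \emph{UMP-$\al$ among $\Phi$} against $H_1:\ta\in\Theta_1$ if $\beta_{\phi^*}\geq\beta_\phi$ on $\Theta_1$ for every level-$\al$ test $\phi\in\Phi$.
\end{defn}

\section{Exchangeability and purification}

The data are $n$ independent $\mathrm{Bern}(\ta)$ variables, with sum $X\sim\Binom(n,\ta)$. A test has two possible outputs, so a test $\phi:\{0,\ldots,n\}\to[0,1]$ based on $X$ is $(\ep,\de)$-DP exactly when
\begin{equation}\label{DP}
\phi_x\leq e^\ep\phi_{x'}+\de\quad\text{and}\quad 1-\phi_x\leq e^\ep(1-\phi_{x'})+\de\qquad\text{whenever }|x-x'|=1.
\end{equation}
Let $\DD_{\ep,\de}$ be the class of these tests. The main theorem is stated for this class. The following case of \citet[Theorem 3.1]{AS18} shows that it then holds among all private tests of the full database.

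\begin{prop}\label{Exchange}
Every $(\ep,\de)$-DP test $\phi$ on $\{0,1\}^n$ has the same power function as some member of $\DD_{\ep,\de}$.
\end{prop}
\begin{proof}
Starting from the zero vector, change the entries to $1$ in a uniformly random order, and let $V_x$ be the vector after $x$ changes. Since $V_x$ and $V_{x+1}$ are neighbors, the test $x\mapsto\EE\phi(V_x)$ satisfies \eqref{DP}. Since $V_x$ has the law of the data given $X=x$, this test has the same power as $\phi$.
\end{proof}

Now suppose that, with probability $q$, we discard the decision of a test and toss a fair coin instead. A rejection probability $u$ becomes
\[
A(u)=\tfrac q2+(1-q)u.
\]
The map $A$ is an increasing bijection from $[0,1]$ to $I$, and $A(1-u)=1-A(u)$.

\begin{lem}[Purification]\label{Purify}
For $u,v\in[0,1]$, we have $u\leq e^\ep v+\de$ if and only if $A(u)\leq e^\ep A(v)$. In particular, if $\phi\in\DD_{\ep,\de}$ then $A(\phi)\in\DD_{\ep,0}$.
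\end{lem}
\begin{proof}
Both $(e^\ep-1)q/2$ and $(1-q)\de$ equal $\de(1-b)/(1-b+2\de b)$. Hence
\[
e^\ep A(v)-A(u)=(1-q)(e^\ep v+\de-u).
\]
For the last claim, apply the equivalence to each inequality in \eqref{DP}.
\end{proof}

\section{The Tulap distribution}

\begin{defn}[Tulap distribution: \citealp{AS18}]
The variable $N_0\sim\Tulap(0,b,0)$ has density $f(t)=\frac{1-b}{1+b}\,b^{|[t]|}$, and we write $F_0$ for its cdf. The variable $N\sim\Tulap(0,b,q)$ is $N_0$ conditioned to lie in $S=\{t\mid F_0(t)\in I\}$, so that a tail of mass $q/2$ is removed from each side. Equivalently, its cdf $F_N$ is given by
\begin{equation}\label{Clip}
A(F_N(t))=\text{the point of $I$ nearest to }F_0(t).
\end{equation}
\end{defn}

Both variables are continuous and symmetric about $0$. Summing a geometric series gives $F_0(t)=\frac{b^{-[t]}}{1+b}\big(b+(t-[t]+\frac12)(1-b)\big)$ for $t\leq0$, so by symmetry these are the cdfs in Definition 4.1 of \citet{AS18}. We will not use this formula. We need only that, away from the half-integers,
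\begin{equation}\label{Shift}
f(t+1)=\begin{cases}e^{\ep}f(t)&t<-1/2,\\ e^{-\ep}f(t)&t>-1/2,\end{cases}
\end{equation}
which holds because $|[t]|$ falls by one in the first case and rises by one in the second.

The next result is Theorem 4.3 of \citet{AS18}. We prove it by putting one of the removed tails back, which has the effect of applying $A$.

\begin{thm}\label{Private}
If $T:\mathscr X^n\to\ZZ$ changes by at most $1$ between neighbors, then releasing $T+N$ is $(\ep,\de)$-DP. In particular, for every $m\in\RR$ the test $x\mapsto F_N(x-m)=P(x+N\geq m)$ belongs to $\DD_{\ep,\de}$.
\end{thm}
\begin{proof}
Let $L=\{t\mid F_0(t)<q/2\}$ be the removed left tail. For a Borel set $B$, put $B^+=L\cup(B\cap S)$, so that $P(N_0\in B^+)=A(P(N\in B))$. A step to the left sends $L$ into $L$ and $S$ into $L\cup S$, so $B^+-1\subseteq(B-1)^+$. By \eqref{Shift}, $f(t)\leq e^\ep f(t-1)$ almost everywhere. Therefore
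\[
A(P(N\in B))=P(N_0\in B^+)\leq e^\ep P(N_0\in B^+-1)\leq e^\ep A(P(N\in B-1)).
\]
Lemma \ref{Purify} gives $P(N\in B)\leq e^\ep P(N+1\in B)+\de$. By symmetry of $N$, the same holds with $N-1$ in place of $N+1$. Translating $B$ by the value of $T$ completes the proof.
\end{proof}

\section{UMP tests for all $\de\geq0$}

To compare the Tulap test with a competitor, we purify the competitor and subtract it from the untruncated cdf.

\begin{lem}\label{Compare}
Let $\phi\in\DD_{\ep,\de}$, $m\in\RR$ and $\phi^*_x=F_N(x-m)$. There is $y\in\{0,\ldots,n+1\}$ such that $\phi^*_x\leq\phi_x$ for $x<y$ and $\phi^*_x\geq\phi_x$ for $x\geq y$.
\end{lem}
\begin{proof}
Put $a_x=A(\phi_x)$ and $D_x=F_0(x-m)-a_x$. Fix $x<n$ and write $t=x-m$. Integrating \eqref{Shift} over $(-\infty,t)$ or $(t,\infty)$ gives the equalities below, and Lemma \ref{Purify} gives the inequalities:
\begin{align*}
&\text{if }t\leq-\tfrac12:& F_0(t+1)&=e^\ep F_0(t),& a_{x+1}&\leq e^\ep a_x;\\
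&\text{if }t>-\tfrac12:& 1-F_0(t+1)&=e^{-\ep}(1-F_0(t)),& 1-a_{x+1}&\geq e^{-\ep}(1-a_x).
\end{align*}
Subtracting yields $D_{x+1}\geq e^{\ep}D_x$ in the first case and $D_{x+1}\geq e^{-\ep}D_x$ in the second. So $\{x\mid D_x\geq0\}=\{y,\ldots,n\}$ for some $y\in\{0,\ldots,n+1\}$.

Since $a_x\in I$, \eqref{Clip} places $A(\phi^*_x)$ between $a_x$ and $F_0(x-m)$. As $A$ is strictly increasing, $\phi^*_x\geq\phi_x$ where $D_x\geq0$, and $\phi^*_x\leq\phi_x$ where $D_x<0$.
\end{proof}

We can now prove the main theorem. The two tests are matched with their hypotheses as in \citet{AS20}; the May 2018 statement of Corollary 6.3 interchanges them.

\begin{thm}[\citealp{AS18}]\label{UMP}
Let $\al,\ta_0\in(0,1)$, $X\sim\Binom(n,\ta)$ and $N\sim\Tulap(0,b,q)$. There exist $m_1,m_2\in\RR$ for which the tests
\[
\phi^*_x=F_N(x-m_1),\qquad \psi^*_x=1-F_N(x-m_2)
\]
have power $\al$ at $\ta_0$. For any such $m_1,m_2$, the following hold among $\DD_{\ep,\de}$.
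\begin{enumerate}
\item $\phi^*$ is UMP-$\al$ for $H_0:\ta=\ta_0$ versus $H_1:\ta=\ta_1$ whenever $\ta_0<\ta_1\leq1$, and for $H_0:\ta\leq\ta_0$ versus $H_1:\ta>\ta_0$.
\item $\psi^*$ is UMP-$\al$ for $H_0:\ta=\ta_0$ versus $H_1:\ta=\ta_1$ whenever $0\leq\ta_1<\ta_0$, and for $H_0:\ta\geq\ta_0$ versus $H_1:\ta<\ta_0$.
\end{enumerate}
\end{thm}
\begin{proof}
The function $m\mapsto\EE_{\ta_0}F_N(X-m)$ is continuous with limits $1$ and $0$, so $m_1$ and $m_2$ exist. By Theorem \ref{Private}, $\phi^*\in\DD_{\ep,\de}$. Let $\phi\in\DD_{\ep,\de}$ and take $y$ from Lemma \ref{Compare}. For $0<\ta<1$,
\begin{equation}\label{Gap}
R(\ta):=\frac{\beta_{\phi^*}(\ta)-\beta_\phi(\ta)}{\ta^y(1-\ta)^{n-y}}
=\sum_{x=0}^n\binom nx(\phi^*_x-\phi_x)\left(\frac{\ta}{1-\ta}\right)^{x-y}.
\end{equation}
Negative exponents have nonpositive coefficients and positive exponents have nonnegative coefficients. Thus every term, and hence $R$, is nondecreasing in $\ta$.

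If $\beta_\phi(\ta_0)\leq\al$, then $R(\ta_0)\geq0$, so $\beta_{\phi^*}\geq\beta_\phi$ on $[\ta_0,1)$. For the constant test $\phi\equiv\al$ we have $R(\ta_0)=0$, so $\beta_{\phi^*}\leq\al$ on $(0,\ta_0]$. These inequalities extend to $\ta=1$ and $\ta=0$ by continuity, which proves part 1.

Part 2 is part 1 applied to $n-X\sim\Binom(n,1-\ta)$, because \eqref{DP} is invariant under $x\mapsto n-x$ and $\psi^*_x=F_N\big((n-x)-(n-m_2)\big)$.
\end{proof}

\begin{remark}[Boundary nulls]
\citet{AS20} also allow $\ta_0=0$ in part 1. Then the level condition reads $\phi_0\leq\al=\phi^*_0$. Since $A(\al)$ is interior to $I$, \eqref{Clip} gives $F_0(-m_1)=A(\al)$, so $D_0\geq0$ in the proof of Lemma \ref{Compare}. Hence $y=0$ and $\phi^*\geq\phi$ everywhere. The case $\ta_0=1$ of part 2 follows by reflection.
\end{remark}

\begin{remark}[Uniqueness]
Let $\phi\in\DD_{\ep,\de}$ differ from $\phi^*$ and satisfy $\beta_\phi(\ta_0)\leq\al$. Either \eqref{Gap} has a nonzero term with $x\neq y$, and $R$ is strictly increasing, or $R$ is a nonzero constant. Since $R(\ta_0)\geq0$, in both cases $\phi$ has strictly smaller power than $\phi^*$ throughout $(\ta_0,1)$.
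\end{remark}

\section{Optimal one-sided p-values}

The $p$-values of \citet[Theorem 7.2]{AS18} follow directly. Let $Z=X+N$, with $N$ independent of $X$, and for $\ta_0\in(0,1)$ set
\[
p(z)=P_{\ta_0}(Z\geq z)=\sum_{x=0}^n\binom nx\ta_0^x(1-\ta_0)^{n-x}F_N(x-z).
\]

\begin{cor}
The statistic $p(Z)$ is an $(\ep,\de)$-DP $p$-value for $H_0:\ta\leq\ta_0$ versus $H_1:\ta>\ta_0$. For every $\al\in(0,1)$, rejecting when $p(Z)\leq\al$ is UMP-$\al$ among $\DD_{\ep,\de}$.
\end{cor}
\begin{proof}
Every event about $p(Z)$ is an event about $Z$, so Theorem \ref{Private} gives privacy. The function $p$ is continuous and nonincreasing with limits $1$ and $0$, so $\{z\mid p(z)\leq\al\}=[m,\infty)$ for some $m$ with $p(m)=\al$. Then $P(p(Z)\leq\al\mid X=x)=F_N(x-m)$ is the test $\phi^*$ of Theorem \ref{UMP}. In particular, $P_\ta(p(Z)\leq\al)\leq\al$ for all $\ta\leq\ta_0$.
\end{proof}

\section{Discussion and future directions}

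The only calculation involving $\de$ in this paper is the identity in Lemma \ref{Purify}. It says that, up to the map $A$, the $(\ep,\de)$-DP tests are precisely the $(\ep,0)$-DP tests with values in $I$. In these coordinates, an optimal test for $\de>0$ is an optimal test for $\de=0$ clipped to $I$. This explains why the optimal noise is a truncation, and why the truncated mass is $q$.

The argument uses the particular form of the $(\ep,\de)$ constraints, and it does not give the $f$-DP theorem of \citet{AV23}. It would be interesting to know which other optimality results for pure DP, such as those of \citet{SY} for decisions with more than two actions, can be carried over to approximate DP in a similar way.

\end{document}
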